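# Thermal conductivity in one-dimensional disordered lattices with soft-type anharmonicity: Absence of an upper limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Wang, Xiong and Xiong indicate that softening the on-site potential of a mass-disordered chain raises its thermal conductivity. They leave open whether this rise has an upper limit. We prove a lower bound on the Green–Kubo conductivity of the deterministic nonlinear chain that involves only the equilibrium distribution of one particle. For the potential used in the simulations, the Green–Kubo integral exceeds any given value at sufficient softness and temperature. At the simulated temperature $T=0.5$, a continuation of the same family reaches a finite softness at which the Green–Kubo conductivity is infinite. There the chain is still pinned, and momentum is not conserved. We also prove that the quasi-harmonic Green–Kubo formula stays below a finite ceiling for any positive force constant and any decay rates, so it misses this divergence.

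## I. Introduction

A harmonic chain with random masses and an on-site potential is a thermal insulator, because its modes are Anderson localized. Anharmonicity lets the modes exchange energy, and simulations then find normal conduction [1]. A finite conductivity $\kappa$ is the usual expectation for anharmonic chains that do not conserve momentum [2].

Rigorous work on disordered pinned chains has mostly given upper bounds. Huveneers [3] and De Roeck, Huveneers and Prośniak [4] showed that suitably regularized or truncated conductivities vanish faster than any power of a weak anharmonicity. Sparse anharmonicity can cause subdiffusion [5].

Less is known about enhancement. The growth of $\kappa$ with temperature in ordered soft lattices has been studied by simulation and effective phonon theory [6]. A jump in conductance has been predicted when a DNA model unbinds from its on-site potential [7]. Savin and Gendelman [8] suggested from simulations that $\kappa$ can diverge despite an anharmonic on-site potential, which Yang and Grassberger [9] disputed.

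Wang, Xiong and Xiong [10] compared hard-type (HT) and soft-type (ST) potentials in a disordered chain. They found that $\kappa$ grows with the softness, and that the unified, or quasi-harmonic Green–Kubo (QHGK), formula [11] underestimates it on the soft side. They did not know whether $\kappa$ has an upper limit.

Here we show analytically that soft-type enhancement has no upper limit, while the QHGK prediction has one. To our knowledge, this gives the first proof of an infinite Green–Kubo conductivity in a pinned, disordered Hamiltonian chain with anharmonicity at every site. The proof uses neither noise nor a kinetic approximation.

Section II defines the model. Section III states the results, compares them with the unified formula, and then gives the proofs. Section IV concludes.

## II. Model

We take

$$H=\sum_i\Big[\frac{p_i^2}{2m_i}+\frac12(x_{i+1}-x_i)^2+U(x_i)\Big],\tag{1}$$

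with independent masses, uniform on $[0.8,1.2]$. The potential of Ref. [10] is

$$U(x)=\frac{x^2+\xi x^4}{2(1+x^2)},\qquad \xi\ge0 .\tag{2}$$

It is HT for $\xi>1$ and ST for $\xi<1$. For $\xi<0$ this expression is unbounded below, so we continue the family by letting the quartic term saturate:

$$U(x)=\frac{1}{2(1+x^2)}\Big(x^2+\frac{\xi x^4}{1+2x^2}\Big),\qquad -2\le\xi\le0 .\tag{3}$$

The two forms agree at $\xi=0$. Both are nonnegative and expand as $x^2/2+(\xi-1)x^4/2+O(x^6)$.

From now on, displacements and momenta are measured in units of $\sqrt T$. This leaves $\kappa$ unchanged, sets the temperature to one, and replaces $U$ by $V(x)=U(\sqrt T x)/T+\text{const}$. Our general bound allows any $C^2$ potential $V$ that is bounded below and has $|V''|\le K$.

**Equilibrium.** Let $G=e^{\partial^2/2}$ be convolution with the standard normal density. Define the transfer operator $\mathcal T=e^{-V/2}Ge^{-V/2}$ and its norm $\Lambda=\|\mathcal T\|$.

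We call the chain *pinned* if $\Lambda$ is an eigenvalue of $\mathcal T$. The normalized eigenfunction $\varphi>0$ is then unique, and consecutive positions have joint density

$$\Lambda^{-n}\varphi(x_0)\,\mathcal T(x_0,x_1)\cdots\mathcal T(x_{n-1},x_n)\,\varphi(x_n).\tag{4}$$

This is the thermodynamic limit of the canonical state with fixed ends. For $\xi>0$, periodic boundary conditions give the same limit. The one-particle density is $\rho=\varphi^2$. The function $\phi=e^{V/2}\varphi$ satisfies

$$\Lambda\phi=Q\phi,\qquad Qf:=G(e^{-V}f).\tag{5}$$

The variables $g_i=p_i/\sqrt{m_i}$ are independent standard Gaussians, independent of the positions. We write $\langle\cdot\rangle$ for the thermal average, and $\mathbb E$ when the masses are averaged too.

**Dynamics.** The forces are globally Lipschitz, so the infinite chain has a unique flow on polynomially bounded configurations [12]. It is the limit of motions with distant particles frozen, and hence preserves the equilibrium state.

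Suppose two initial states differ only in the momenta on a finite set $I$. Gronwall's inequality in an exponentially weighted norm gives

$$|\delta x_k(t)|+|\delta p_k(t)|\le Ce^{v|t|-\mathrm{dist}(k,I)}\max_{i\in I}|\delta g_i| ,\tag{6}$$

where $v$ depends only on $K$.

**Conductivity.** Put $r_k=x_{k+1}-x_k$. The heat current and its autocorrelation per site are

$$j_k=-\tfrac12 r_k(\dot x_k+\dot x_{k+1}),\qquad C_{JJ}(t)=\sum_k\mathbb E[j_0(0)j_k(t)].$$

Reversing $p_0$ and $p_1$ changes the sign of $j_0$, so (6) shows that the sum converges absolutely. The function $C_{JJ}$ is positive definite; let $\mu$ be its spectral measure. The conductivity with cutoff time $\tau$ is

$$\kappa_\tau=\int_0^\infty e^{-t/\tau}C_{JJ}(t)\,dt=\int\frac{\tau\,\mu(d\omega)}{1+\omega^2\tau^2}.\tag{7}$$

This is a weighted average over $t$ of the running Green–Kubo integral $\int_0^tC_{JJ}$. The running integral therefore has supremum at least $\kappa_\tau$. If it converges, its limit is $\lim_{\tau\to\infty}\kappa_\tau$.

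## III. Results and discussions

Throughout, $c$ and $C$ are positive constants that may change from line to line.

### A. Thermal conductivity

Set

$$h=\sqrt\tau\,\ln\tau,\qquad \epsilon=\frac{\tau^{-3/2}}{\ln\tau}.$$

Define the flat part of the potential and its equilibrium weight by

$$S_\tau=\{x:\ |V'(y)|\le\epsilon\ \text{ whenever } |y-x|\le h\},\qquad P_\tau=\int_{S_\tau}\rho\,dx .$$

**Theorem 1.** *There are $c>0$ and $\tau_0$, depending only on $K$, such that every pinned chain satisfies*

$$\kappa_\tau\ge c\,\sqrt\tau\,P_\tau\tag{8}$$

*whenever $\tau\ge\tau_0$ and $P_\tau\ge1/\tau$.*

No assumption is made about the motion in the strongly nonlinear parts of the chain. We apply the bound first to the potential of Ref. [10].

**Theorem 2.** *Take the potential (2) with $0\le\xi\le1$ and $T\ge1$, and put $\Xi=\min(\xi^{-1/4},T^{3/2})$. The chain is pinned. With constants independent of $\xi$ and $T$,*

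$$\kappa_\tau\ge c\sqrt\tau\qquad\text{if }\tau\ge\tau_0\text{ and }\sqrt\tau\ln\tau\le c\,\Xi .$$

*In particular, $\sup_\tau\kappa_\tau\ge c\,\Xi/\ln\Xi$ for large $\Xi$.*

The main result holds at the temperature of Ref. [10] and survives the removal of the cutoff.

**Theorem 3.** *Take the potential (3) at $T=1/2$. There is a value $\xi_c\in(-2,-8/5)$ such that the chain is pinned for $\xi_c\le\xi\le-8/5$, with the following properties. Define $\nu_c\in(1/2,1)$ by $\nu_c(\nu_c+1)=-4-3\xi_c$.*

*(a) At $\xi=\xi_c$, for all $\tau\ge\tau_0$,*

$$\kappa_\tau\ge c\,\tau^{1-\nu_c}(\ln\tau)^{1-2\nu_c}.\tag{9}$$

*Hence $\kappa_\tau\to\infty$, and the Green–Kubo conductivity is infinite.*

*(b) For $\xi_c<\xi\le-8/5$, the bound (9) holds as long as $\tau\geq\tau_0$ and $(\xi-\xi_c)\,\tau\ln^2\tau\le c$. Consequently, as $\xi\downarrow\xi_c$,*

$$\sup_\tau\kappa_\tau\ge \frac{c\,(\xi-\xi_c)^{-(1-\nu_c)}}{|\ln(\xi-\xi_c)|}.$$

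At $\xi_c$ the density $\rho$ is normalizable and everywhere positive. A positive fraction of the particles therefore remains in the nonlinear well.

### B. An upper limit for the unified formula

The QHGK method uses a harmonic reference chain, which we take with $N$ sites, fixed ends and on-site force constant $k>0$. Let $\Omega$ be its dynamical matrix, with eigenvalues $\omega_n^2$ and orthonormal eigenvectors $\psi_n$. Let $R$ be multiplication by the site index, and put $w_{nl}=(\psi_n,[R,\Omega]\psi_l)$. For decay rates $\gamma_n>0$, the formula of Refs. [10,11] is

$$\kappa_{\rm QH}=\frac1N\sum_{n,l}\frac{w_{nl}^2}{4\omega_n\omega_l}\,\frac{\gamma_n+\gamma_l}{(\gamma_n+\gamma_l)^2+(\omega_n-\omega_l)^2}.$$

The mean-square width of the modes is

$$\ell^2=\frac1{2N}\sum_{n,i,j}(i-j)^2\psi_n(i)^2\psi_n(j)^2=\frac1N\sum_{n\ne l}R_{nl}^2 .$$

**Proposition.** *For every choice of decay rates, $\kappa_{\rm QH}\le\ell/(2\sqrt k)$. For each $k>0$, $\mathbb E\ell^2$ is bounded uniformly in $N$.*

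*Proof.* We have $w_{nl}=(\omega_l^2-\omega_n^2)R_{nl}$, so the diagonal terms vanish. The Lorentzian factor is at most $1/(2|\omega_n-\omega_l|)$. Each remaining term is therefore at most $|w_{nl}R_{nl}|/(4\omega_{\min})$.

Now $\omega_{\min}^2\ge k/1.2$ and $\sum w_{nl}^2\le2N/0.8^2$. The Cauchy–Schwarz inequality gives the first claim, since $\sqrt{2.4}/3.2<1/2$.

The second claim follows from a standard localization argument [13,14]. The eigenvalues $\lambda_n=\omega_n^2$ lie in a fixed compact interval $\mathcal I\subset(0,\infty)$. Let $u$ solve

$$u_{l-1}=(2+k-\lambda m_l)u_l-u_{l+1},\qquad u_{N+1}=0,\quad u_N=1.$$

For $j>i$, the ratio $u_j/u_i$ does not depend on $m_i$. At $\lambda=\lambda_n$ we have $\psi_n(j)^2\le C\min(1,|u_j/u_i|^2)$.

The Hellmann–Feynman formula gives $\partial\lambda_n/\partial m_i=-\lambda_n\psi_n(i)^2/m_i$. The characteristic determinant is affine in $m_i$, so almost every $\lambda$ is an eigenvalue for at most one $m_i$. Changing variables from $m_i$ to $\lambda_n$ gives, for $0<s<1$,

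$$\mathbb E\sum_n\psi_n(i)^2\psi_n(j)^2\le C\int_{\mathcal I}\mathbb E|u_j/u_i|^s\,d\lambda .$$

Write $W_l=(u_l,u_{l+1})$. Averaging $|u_i|^{-s}$ over $m_{i+1}$ gives at most $C|W_{i+1}|^{-s}$.

The transfer matrices $M_l$ for $W_l$ are those of an Anderson model with bounded, nonconstant i.i.d. potential. For such matrices there are $n$ and $s\in(0,1)$ with $\sup_{|e|=1}\mathbb E|M_n\cdots M_1e|^{-s}<1$ [14]. This inequality persists for nearby $\lambda$ and for smaller $s$. Iteration and compactness of $\mathcal I$ give $\mathbb E|u_j/u_i|^s\le Ce^{-c(j-i)}$, which proves the claim. ∎

At $\xi_c$, then, no positive effective force constant and no choice of decay rates can reproduce the Green–Kubo conductivity. The error has the same sign as the discrepancy seen in Ref. [10].

### C. Spreading of a kick in the unpinned chain

The proof of Theorem 1 starts with the harmonic chain without an on-site potential. Collect the variables into a vector $z$ indexed by half-integers, with $z_i=g_i$ and $z_{i+1/2}=r_i$. Let $e_\alpha$ be the unit vectors. The full equations of motion are

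$$\dot z=Az-f,\qquad f=\sum_i m_i^{-1/2}V'(x_i)\,e_i ,\tag{10}$$

where $A$ is bounded, antisymmetric and tridiagonal. Let $Xe_\alpha=\alpha e_\alpha$, and define

$$D_s=e^{-sA}Xe^{sA}-X=\int_0^se^{-aA}[X,A]e^{aA}\,da .\tag{11}$$

Then $\|D_se_\alpha\|=\|(X-\alpha)e^{sA}e_\alpha\|$. Gronwall's inequality, with $v$ enlarged if necessary, gives

$$\|e^{|X-\alpha|}e^{sA}e_\alpha\|\le e^{v|s|}.\tag{12}$$

For operators that are covariant under shifts of the masses, we use the Hilbert–Schmidt norm per site,

$$\|D\|_\#^2=\mathbb E\big(\|De_0\|^2+\|De_{1/2}\|^2\big).$$

Shift invariance gives $\|D^{\sf T}\|_\#=\|D\|_\#$, so the norm is invariant under conjugation by $e^{sA}$. It follows from (11) that $\|D_s\|_\#$ is even and subadditive in $s$. Put

$$\Delta=\max_{0\le s\le\tau}\|D_s\|_\# .$$

**Lemma 1.** *For $\tau\ge2$, $\Delta^2\ge c\,\tau^{3/2}$.*

The exponent corresponds to the known $N^{1/2}$ conductivity of the random-mass chain with free ends [15]. The proof uses the transfer-matrix method of Ref. [16].

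*Proof.* Laplace transform $e^{tA}e_0$ at $\zeta=1/\tau+i\omega$, with $|\omega|\le\tau^{-1/2}$. Writing $\hat v_k=\hat g_k/\sqrt{m_k}$, we get

$$\zeta\hat r_k=\hat v_{k+1}-\hat v_k,\qquad \zeta m_k\hat v_k=\hat r_k-\hat r_{k-1}+\sqrt{m_0}\,\delta_{k0}.$$

Set $y_k^+=(\hat v_k,\hat r_k)$ and $y_k^-=(\hat v_{-k},-\hat r_{-k-1})$. The equation at $k=0$ forces $|y_0^+|^2+|y_0^-|^2\ge c$. For $k\ge1$,

$$y_k^\pm=M(m_{\pm k})\,y_{k-1}^\pm,\qquad M(m)=\begin{pmatrix}1&\zeta\\ \zeta m&1+\zeta^2m\end{pmatrix}.$$

Since the mean mass is one,

$$\mathbb E\,M^*M=1+(\zeta+\bar\zeta)\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(|\zeta|^2)\le1+C/\tau .$$

The products $\Gamma_k^\pm$ of $k\le\tau$ such matrices therefore satisfy $\mathbb E\|\Gamma_k^\pm\|^2\le C$. They have determinant one, so their inverses have the same norms. Jensen's inequality gives

$$\mathbb E\big(|y_k^+|^2+|y_k^-|^2\big)\ge\mathbb E\,\frac{c}{\|\Gamma_k^+\|^2+\|\Gamma_k^-\|^2}\ge c .$$

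Multiply by $k^2$, sum over $k\le\tau$, and integrate over $|\omega|\le\tau^{-1/2}$. Plancherel's theorem yields

$$\int_0^\infty e^{-2t/\tau}\,\mathbb E\|D_te_0\|^2\,dt\ge c\,\tau^{5/2}.$$

Subadditivity gives $\|D_t\|_\#\le(1+t/\tau)\Delta$, so the left side is at most $C\tau\Delta^2$. ∎

### D. Current fluctuations in the nonlinear chain

We now prove Theorem 1. As in Mazur-type bounds [17], we project the current onto a test observable. Ours is switched on only where the chain lies on the flat part of the potential.

Fix a large $\tau$, and abbreviate $S=S_\tau$ and $P=P_\tau\ge1/\tau$. Put $n=\lceil\tau\rceil$ and $L=\lceil(2v+6)\tau\rceil$. Choose a block $I$ of $n$ consecutive sites in the window $[0,L]$, at distance at least $(v+2)\tau$ from both ends. Let $\chi$ be the indicator of $x_0(0)\in S$, and write $\langle\cdot\rangle_S=\langle\chi\,\cdot\rangle/P$. All error estimates below depend on $V$ only through $K$.

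**Lemma 2.** *For every mass configuration, $a\in\ell^2$, $|s|\le\tau$ and $|i|\le2L$,*

$$\langle(a,z(s))^4\rangle_S^{1/4}\le C\|a\|\sqrt{\ln\tau},\qquad \langle V'(x_i(s))^4\rangle_S^{1/4}\le2\epsilon .\tag{13}$$

*Proof.* We first recall Gaussian domination [18]. Inserting $e^{a_kr_k}$ in (4) replaces one factor $\mathcal T$ by

$$e^{a_k^2/2}\,e^{-V/2}G^{1/2}\sigma\,G^{1/2}e^{-V/2},$$

where $\sigma$ is a translation. This operator has norm at most $e^{a_k^2/2}\Lambda$. Hence $\langle e^{(a,z)}\rangle\le e^{\|a\|^2/2}$. By stationarity, at every time,

$$\langle|(a,z(s))|^q\rangle^{1/q}\le C\sqrt q\,\|a\|\qquad(q\ge2).\tag{14}$$

Take $q=\ln\tau$ and use $P^{-1/q}\le e$. This gives the first bound.

Next, shifting $x_i$ by $\lambda$ raises $H$ by at most $\lambda\,\partial_iH+(2+K)\lambda^2/2$. Therefore $\langle e^{-\lambda\partial_iH}\rangle\le e^{(2+K)\lambda^2/2}$. Since $V'(x_i)=\partial_iH+r_i-r_{i-1}$, every moment of $V'(x_i)$ is bounded in terms of $K$.

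Let $\bar x=n^{-1}\sum_{k=1}^nx_k$, and write

$$x_i(s)-x_0(0)=[x_i-\bar x](s)+\int_0^s\dot{\bar x}\,ds'+[\bar x-x_0](0).$$

The two brackets are linear forms in $z$ of norm at most $C\sqrt\tau$. The velocity $\dot{\bar x}$ is a linear form of norm at most $C/\sqrt\tau$. By (14), the left side has $L^q$ norm at most $C\sqrt{q\tau}$. Its modulus thus exceeds $h$ with probability at most $Ce^{-c\ln^2\tau}$.

Outside this event, $\chi=1$ implies $|V'(x_i(s))|\le\epsilon$. By Cauchy–Schwarz,

$$\langle V'(x_i(s))^4\rangle_S\le\epsilon^4+C\tau e^{-c\ln^2\tau},$$

which gives the second bound. ∎

**Step 1: the test observable.** Choose $t\le\tau/2$ with $\|D_{2t}\|_\#=\Delta$. Put

$$B=D_t-D_{-t}=e^{tA}D_{2t}e^{-tA}.$$

Reversing the momenta changes the signs of $A$ and $B$. Thus the symmetric operator $B$ couples $g$ components only to $r$ components. It follows that $\mathbb E\|Be_i\|^2=\Delta^2/2$ for every site $i$.

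Let $X^L$ be $X$ with its values clipped to $[0,L]$. Define $D_s^L$ and $B^L$ as before, with $X^L$ in place of $X$. Direct computation gives

$$\tfrac12(z,[X^L,A]z)=\sum_{k=0}^{L-1}j_k .\tag{15}$$

Clipping does not increase distances, so

$$\|D_s^Le_i\|\le\|D_se_i\| .\tag{16}$$

Put $b_i=B^Le_i$, which has only $r$ components. Let $\Pi$ be the orthogonal projection onto vectors supported on $r_0,\dots,r_{L-1}$ whose components sum to zero.

For $i\in I$, (12) shows that $\|b_i-Be_i\|$ and the part of $b_i$ outside the window are $O(e^{-\tau})$. Removing the constant vector lowers $\sum_{i\in I}\|b_i\|^2$ by at most $\|B^L\|^2\le C\tau^2$. Lemma 1 gives $n\Delta^2\ge c\tau^{5/2}$, so

$$\sum_{i\in I}\mathbb E\|\Pi b_i\|^2=\tfrac12n\Delta^2(1+o(1)).\tag{17}$$

The test observable is

$$F=\chi\sum_{i\in I}g_i\,(\Pi b_i,z).$$

**Step 2: static averages.** For any vector $b$ with only $r$ components, put $u_k=\sum_{0\le l<k}(\Pi b)_{l+1/2}$. Then $u_k=0$ outside $0<k<L$, and $|u_k|\le\sqrt L\,\|b\|$.

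Shifting the positions along $u$ shifts $z$ along $\Pi b$ and leaves $\chi$ unchanged. Integration by parts in this direction gives

$$\|\Pi b\|^2=\langle(b,z)(\Pi b,z)\rangle_S+\sum_ku_k\langle(b,z)V'(x_k)\rangle_S .$$

By Lemma 2, the last sum has modulus at most $CL^{3/2}\epsilon\sqrt{\ln\tau}\,\|b\|^2=o(1)\|b\|^2$.

Apply this with $b=\Pi b_i$ and with $b=b_i$. Use $\frac12(z,B^Lz)=\sum_ig_i(b_i,z)$ and average over the $g_i$. With (17), we obtain

$$\mathbb EF^2=\tfrac12Pn\Delta^2(1+o(1)),\qquad \mathbb E\big[F\cdot\tfrac12(z,B^Lz)\big]=\tfrac12Pn\Delta^2(1+o(1)).\tag{18}$$

**Step 3: the nonlinear motion.** Let $Y_k=\int_{-t}^tj_k(s)\,ds$ along the true trajectory. From (11), $\partial_sD_s^L=[X^L,A]+[D_s^L,A]$. Together with (10) and (15), this gives

$$\frac{d}{ds}\,\tfrac12\big(z(s),D^L_{\pm t-s}z(s)\big)=-\sum_{k=0}^{L-1}j_k(s)-\big(f(s),D^L_{\pm t-s}z(s)\big).$$

Integrate with the upper sign on $[0,t]$ and the lower sign on $[-t,0]$. We get the exact identity

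$$\sum_{k=0}^{L-1}Y_k=\tfrac12\big(z(0),B^Lz(0)\big)-\mathcal R,$$

where

$$\mathcal R=\int_{-t}^t ds\sum_i\frac{V'(x_i(s))}{\sqrt{m_i}}\,\big(D^L_{\pm t-s}e_i,z(s)\big).$$

Sites with $|i|>2L$ contribute $O(e^{-\tau})$, by (12) and the moment bounds. For the other sites, Hölder's inequality, Lemma 2 and (16) give

$$\langle\mathcal R^2\rangle_S^{1/2}\le C\epsilon\sqrt{\ln\tau}\int_{-t}^tds\sum_{|i|\le2L}\|D_{\pm t-s}e_i\|+O(e^{-\tau}).$$

Taking the root mean square over the masses,

$$\big(\mathbb E\langle\mathcal R^2\rangle_S\big)^{1/2}\le C\epsilon\sqrt{\ln\tau}\;\tau^2\Delta=o(\sqrt n\,\Delta).$$

With (18), Cauchy–Schwarz gives $\mathbb E[F\mathcal R]=o(Pn\Delta^2)$.

For the bonds outside the window, reverse all momenta in $I$. This preserves the equilibrium state and changes the sign of $F$. By (6), the sum of $|\mathbb E[FY_k]|$ over these bonds is $O(e^{-\tau})$. Therefore

$$\sum_{k\in\mathbb Z}\mathbb E[FY_k]=\tfrac12Pn\Delta^2(1+o(1)).\tag{19}$$

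**Step 4: the projection.** Let $\theta$ shift both the configuration and the masses. The form $\langle\!\langle F_1,F_2\rangle\!\rangle=\sum_k\mathbb E[F_1\,\theta^kF_2]$ is positive semidefinite.

Translates of $F$ with disjoint blocks are orthogonal, so $\langle\!\langle F,F\rangle\!\rangle\le2n\,\mathbb EF^2$. Equations (18) and (19) then give

$$\langle\!\langle Y_0,Y_0\rangle\!\rangle\ge\frac{\langle\!\langle F,Y_0\rangle\!\rangle^2}{\langle\!\langle F,F\rangle\!\rangle}\ge\tfrac14P\Delta^2(1+o(1)).$$

On the other hand, $2t\le\tau$ and (7) imply

$$\langle\!\langle Y_0,Y_0\rangle\!\rangle=\int\frac{4\sin^2\omega t}{\omega^2}\,\mu(d\omega)\le\int\min\Big(\tau^2,\frac4{\omega^2}\Big)\mu(d\omega)\le5\tau\kappa_\tau .$$

Lemma 1 now gives (8). ∎

### E. Equilibrium distribution of the displacements

It remains to estimate $P_\tau$. We need a criterion for pinning.

Suppose $V$ is bounded and vanishes at infinity. Then $\mathcal T-G$ is compact, so $\Lambda\ge1$, and the chain is pinned if $\Lambda>1$. Moreover,

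$$\int\big(\tfrac12f'^2+Vf^2\big)dx<0\ \text{ for some } f\in H^1\quad\Longrightarrow\quad\Lambda>1 .\tag{20}$$

Indeed, $\Lambda\le1$ means $G\le e^V$ as operators. Operator monotonicity of the logarithm then gives $\partial^2/2\le V$.

**Proof of Theorem 2.** In reduced units,

$$V=\tfrac12\xi x^2-w(x),\qquad w=\frac{1-\xi}{2T(1+Tx^2)} .$$

We have $|V''|\le1$, $0\le w\le1/2$ and $|w'|\le|x|^{-3}$. Put $\delta=\xi^{1/4}+T^{-3/2}\le2/\Xi$, so that $\int w\le C\delta$.

For $\xi>0$ the chain is pinned because $\mathcal T$ is compact. For $\xi=0$, apply (20) to a very broad trial function. In both cases, comparison with the potential $\xi x^2/2$ gives

$$\Lambda\ge e^{-\operatorname{arsinh}(\sqrt\xi/2)}\ge e^{-\sqrt\xi/2}.$$

Equation (5) and $\int e^{-V}\phi^2=1$ imply $(\phi,G^{-1}\phi)=1/\Lambda$. Since $G^{-1}\ge1-\partial^2/2$,

$$\|\phi\|_2^2+\tfrac12\|\phi'\|_2^2\le1/\Lambda\le1+\delta^2 .$$

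Also,

$$1\le\int e^w\phi^2\le\|\phi\|_2^2+C\delta\|\phi\|_\infty^2,\qquad \|\phi\|_\infty^2\le\|\phi\|_2\|\phi'\|_2 .$$

Together these give $\|\phi'\|_2^2\le C\delta^2+C\delta\|\phi'\|_2$. Hence $\|\phi'\|_2\le C\delta$, and $\rho\le C\delta$ everywhere.

Jensen's inequality gives $e^{\langle V\rangle}\le\|\phi\|_2^2\le1/\Lambda$, so $\langle V\rangle\le\delta^2/2$. As $\langle w\rangle\le C\delta^2$, we obtain $\xi\langle x^2\rangle\le C\delta^2$. Therefore $\langle(\xi x)^2\rangle\le C\delta^6$.

Suppose $h\delta$ is below a small constant. With probability at least $1/2$, both $|x|\ge2h$ and $\xi|x|\le C\delta^3$ then hold. For such $x$ and $|y-x|\le h$,

$$|V'(y)|\le C\delta^3+\delta^4h+h^{-3}\le Ch^{-3}\le\epsilon$$

when $\tau$ is large. So $P_\tau\ge1/2$, and Theorem 1 applies. ∎

**Proof of Theorem 3.** At $T=1/2$, for $-2\le\xi\le-8/5$, the reduced potential is

$$V=\frac{\xi}{2(1+x^2)}-\frac{2(1+\xi)}{2+x^2}=\frac{\nu(\nu+1)}{2x^2}+O(x^{-4}).$$

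Here $\nu>0$ is defined by $\nu(\nu+1)=-4-3\xi$. It decreases with $\xi$ and lies in $[0.52,1]$. Also $|V'|\le C|x|^{-3}$, and $V''$ is uniformly bounded.

*The threshold.* Since $-2\le\partial_\xi V<0$, the norm $\Lambda$ is nondecreasing and Lipschitz in $\xi$. At $\xi=-2$,

$$V=\frac{x^2}{(1+x^2)(2+x^2)}\ge0,$$

so $\Lambda=1$.

At $\xi=-8/5$, take $f=1+2/(2+x^2)$. Elementary integration gives

$$\int\big(\tfrac12f'^2+Vf^2\big)dx=\sqrt2\,\pi\Big[\frac1{16}+\frac{57}{40}-\frac{18}5(\sqrt2-1)\Big]=\frac{\sqrt2\,\pi}{80}\big(407-288\sqrt2\big).$$

This is negative because $407^2<2\cdot288^2$. Cutting off $f$ smoothly at a large distance changes the integral arbitrarily little, so (20) gives $\Lambda>1$.

Let $\xi_c\in[-2,-8/5)$ be the largest $\xi$ with $\Lambda=1$. The chain is pinned for $\xi>\xi_c$, and $\Lambda-1\le C(\xi-\xi_c)$.

*Comparison functions.* Put $q_a=(1+x^2)^{-a/2}$. Taylor expansion of the Gaussian convolution gives, uniformly in $\xi$ and $0\le a\le2$,

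$$Qq_a=q_a\Big[1+\frac{a(a+1)-\nu(\nu+1)}{2x^2}+O(x^{-4})\Big].$$

The positive functions $f_\pm=q_\nu\mp\frac12q_{\nu+1}$ therefore satisfy

$$Qf_\pm-f_\pm=\mp\tfrac12(\nu+1)|x|^{-\nu-3}+O(|x|^{-\nu-4}).$$

We can thus fix $R_0$, independent of $\xi$, such that for $|x|\ge R_0$,

$$Qf_+<f_+,\qquad Qf_->f_-,\qquad Q1\le1-\frac1{3x^2}.\tag{21}$$

*Upper bound and pinning at $\xi_c$.* For $\xi>\xi_c$, the solution $\phi$ of (5) is positive, continuous and vanishes at infinity. Renormalize it so that $\max_{|x|\le R_0}\phi/f_+=1$.

For $\eta>0$, the ratio $\phi/(f_++\eta)$ attains a maximum $\lambda$. If it did so at $|x|>R_0$, we would have at that point

$$\phi\le Q\phi\le\lambda Q(f_++\eta)<\lambda(f_++\eta)=\phi ,$$

which is impossible. Hence $\lambda\le1$. Letting $\eta\to0$ gives $\phi\le f_+$.

By (5), the derivatives $\phi'$ are uniformly bounded. A subsequence therefore converges locally uniformly as $\xi\downarrow\xi_c$. The limit is nonzero and satisfies $Q\phi=\phi$ and $0<\phi\le f_+$. It is square integrable because $\nu>1/2$. So the chain is pinned at $\xi_c$ as well.

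If $\xi_c$ were $-2$, then $V\ge0$ would give $Q\phi<\phi$ at the maximum of $\phi$. Thus $\xi_c>-2$ and $\nu_c<1$.

*Lower bound.* Let $\xi_c\le\xi\le-8/5$. The normalization, the derivative bound and (5) show that $\phi\ge c_0f_-$ on $[-R_0,R_0]$, with $c_0>0$ independent of $\xi$.

Put $f=f_--\eta$, where now $\eta=C_1(\Lambda-1)^{\nu/2}$. At any point with $|x|>R_0$ and $f>0$, we have $\eta<2|x|^{-\nu}$. There (21) gives

$$Qf-\Lambda f\ge\frac{\eta}{3x^2}-2(\Lambda-1)|x|^{-\nu}\ge0,$$

provided $C_1$ is large enough.

Suppose $c_0f-\phi$ had a positive supremum $\lambda$. It would be attained at such a point, where

$$\Lambda\lambda\le Q(c_0f-\phi)\le\lambda\,Q1<\lambda .$$

This contradicts $\Lambda\ge1$. Hence $\phi\ge c_0(f_--\eta)$.

The upper bound gives $\int e^{-V}\phi^2\le C$. Since $\nu\le\nu_c$, we conclude that

$$\rho(x)\ge c\,|x|^{-2\nu_c}\qquad\text{for }1\le|x|\le c\,(\xi-\xi_c)^{-1/2},$$

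with no upper restriction on $|x|$ at $\xi_c$.

For large $\tau$, every $x$ with $2h\le|x|\le3h$ lies in $S_\tau$. If $(\xi-\xi_c)h^2$ is small, then

$$P_\tau\ge c\,h^{1-2\nu_c}\ge1/\tau .$$

Theorem 1 gives (9). Taking the largest permitted $\tau$ gives the last assertion of (b). ∎

### F. Discussions: Mechanism and scope

The proof describes how softness enhances transport. On a stretch where the particles have climbed to heights of order $\sqrt\tau$, the substrate barely acts during a time $\tau$. A fraction $\tau^{-1/2}$ of the modes there are long sound waves that survive the mass disorder, and each contributes of order $\tau$. This gives the factor $\sqrt\tau$ in (8), while $P_\tau$ measures how common such stretches are. A single effective force constant erases this spatial structure.

The equilibrium ingredient is known in wetting theory: a sufficiently repulsive $1/x^2$ tail keeps an interface bound exactly at its unbinding threshold [19]. What is new here is its consequence for the Hamiltonian dynamics.

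The effect is not special to (3) or to $T=1/2$. For any $\nu\in(1/2,1)$, take $V=\ln(Gq_\nu/q_\nu)$. Then $(q_\nu\,Gq_\nu)^{1/2}$ is a positive, square-integrable eigenfunction of $\mathcal T$, so the chain is pinned by the Schur test. Taylor expansion gives $\rho\asymp|x|^{-2\nu}$ at large $|x|$, $|V'|\le C|x|^{-3}$ and bounded $V''$. Thus (9) holds with $\nu$ in place of $\nu_c$. At any temperature, a suitable bounded potential therefore gives a divergence exponent arbitrarily close to $1/2$ or larger.

The results have three limitations:

1. Infinite conductivity is proved at a critical value of the continued family (3). Theorems 2 and 3(b) concern finite cutoffs. They also bound the limiting $\kappa$ if $C_{JJ}\ge0$, but we have not proved that positivity.
2. We prove neither matching upper bounds nor monotonicity in $\xi$. In particular, boundedness of $\kappa$ on $0\le\xi<1$ at $T=0.5$ remains open.
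3. The theorems concern the Green–Kubo conductivity. Rare long stretches can affect equilibrium averages and end-to-end transport differently, as in the Lévy–Lorentz gas [20]. We make no claim about the conductivity between two heat baths.

## IV. Conclusion

The Green–Kubo conductivity of a disordered nonlinear chain is bounded below by a constant times $\sqrt\tau$ times the equilibrium weight of the flat part of its potential. For the soft potential of Wang, Xiong and Xiong, this makes the Green–Kubo integral arbitrarily large as $\xi\to0$ and $T\to\infty$. At their temperature, further softening leads to a pinned chain whose Green–Kubo conductivity is infinite.

Disorder, anharmonicity and broken momentum conservation together therefore do not guarantee a finite Green–Kubo conductivity. The unified formula cannot describe this regime for any positive force constant or any choice of decay rates.
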